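\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bml}{{\bm l}}
\newcommand{\bnu}{{\bm\nu}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Completeness of Sakai's classification]{Second-order difference equations of zero entropy: completeness of Sakai's classification}
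\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-autonomous birational mapping of the plane with zero algebraic entropy is linearizable or is a discrete Painlev\'e equation in the sense of Sakai. The only assumption is that the degrees of the iterates do not depend on the starting time. Neither singularity confinement nor a space of initial values is assumed. We also prove that the generating function of the degrees is always rational, extend the classification to implicit equations, and deduce that second-order periodic reductions of ABS equations are linearizable or belong to Sakai's list.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Sakai's classification of discrete Painlev\'e equations \cite{Sakai} starts from a class of rational surfaces and produces equations from their symmetries. It leaves open whether there are other integrable difference equations of second order. The same question arises for the lattice equations of Adler, Bobenko and Suris (ABS) \cite{ABS}. Their second-order reductions have been matched with Sakai's equations one at a time. For example, Joshi, Nakazono and Shi \cite{JNS} obtained four $q$-Painlev\'e equations of surface type $A_4^{(1)}$ from a system on $\bbZ^4$, as part of a programme to connect the two classifications. Such constructions cannot show that nothing else occurs.

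We prove that nothing else occurs, taking zero algebraic entropy \cite{BV} as the meaning of integrability. The closest earlier result is that of Mase \cite{Mase}, who assumes that the equation has a space of initial values. Here that space is constructed from the sequence of degrees alone. When the degrees grow linearly, the same construction gives a linearization.

The argument is arithmetic. By the Hodge index theorem, a second difference of the degree sequence is positive definite. Since the degrees are integers, this forces a linear recurrence. The recurrence makes certain integral divisor classes converge weakly in a Hilbert space. Their limit has square-summable integer coordinates, so it involves only finitely many blow-ups.

\subsection{Linearizable equations and discrete Painlev\'e equations}

Let $k$ be an algebraically closed field of characteristic zero. A \emph{system} is a recurrence
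\begin{equation}\label{eqn:system}
 (x_{n+1},y_{n+1})=f_n(x_n,y_n),\qquad n\in\bbZ,
\end{equation}
where each $f_n$ is a birational map of $\bbP^2$ over $k$. We treat $x_0,y_0$ as indeterminates, so that every pair $(x_n,y_n)$ generates the field $F=k(x_0,y_0)$. The system is \emph{stationary} if, for each $j\geq1$, the degree
\[
 d_j=\deg(f_{n+j-1}\circ\cdots\circ f_n)
\]
is independent of $n$. This is the customary setting for the \emph{entropy} $\lim j^{-1}\log d_j$ of a non-autonomous mapping \cite[\S1]{Mase}. Two systems are \emph{equivalent} if $f'_n=g_{n+1}\circ f_n\circ g_n^{-1}$ for birational maps $g_n$ of bounded degree.

Let $\sigma$ be an automorphism of $k$ and let $f$ be birational. The \emph{equation over $(k,\sigma)$}
\begin{equation}\label{eqn:field}
 (\overline{x},\overline{y})=f(x,y)
\end{equation}
is the system in which $f_n$ is obtained by applying $\sigma^n$ to the coefficients of $f$. It is always stationary. For example, $k$ may be the algebraic closure of the field of meromorphic functions of $t$, with $\sigma$ extending $t\mapsto t+1$ or $t\mapsto qt$. The bar extends $\sigma$ to an automorphism $\Phi$ of $F$, and $(x_n,y_n)=(\Phi^nx,\Phi^ny)$. A \emph{change of variables} in \eqref{eqn:field} is a choice of another pair of generators of $F$ over $k$.

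We call \eqref{eqn:field} \emph{projective} if $F$ is generated by the ratios of the components of a vector $\Psi\in F^s$ such that $\overline{\Psi}$ is proportional to $A\Psi$, with $A\in GL_s(k)$. We say that it is of \emph{Gambier type} if a change of variables turns it into two Riccati equations in cascade:
\begin{equation}\label{eqn:gambier}
 \overline{x}=\frac{a_1x+a_2}{a_3x+a_4},\qquad
 \overline{y}=\frac{A_1(x)y+A_2(x)}{A_3(x)y+A_4(x)},\qquad a_i\in k,\ A_i\in k[x].
\end{equation}
Equations of these two kinds are called \emph{linearizable}.

\begin{definition}[Sakai]\label{def:dP}
A \emph{generalized Halphen surface} is a smooth projective rational surface $X$ with $-K_X$ nef and $K_X^2=0$. A \emph{Cremona isometry} is an automorphism of $\Pic(X)$ preserving the intersection form, $K_X$ and the set of effective classes. Let $w$ be a Cremona isometry of infinite order. Let $\pi_n:X\to\bbP^2$ be birational morphisms under which a line pulls back to the class $w^n(h)$, for a fixed $h$. The system $f_n=\pi_{n+1}\circ\pi_n^{-1}$ is the \emph{discrete Painlev\'e equation} associated with $(X,w)$.
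\end{definition}

\begin{remark}
By Riemann--Roch, the condition on $X$ is equivalent to Sakai's: there is an anticanonical divisor all of whose components are orthogonal to $K_X$. Each $\pi_n$ is a blow-up of nine points, whose positions are the parameters at time $n$. We allow a multiple of $-K_X$ to move in a pencil, which is the case of the QRT maps. We also allow isometries $w$ that are not translations, as for $q$-P$_{\rm III}(D_7^{(1)})$ and $q$-P$_{\rm IV}$ in \cite{JNS}.
\end{remark}

\subsection{Main results}

The first theorem, proved in \S\ref{subsection:proofA}, assumes no algebraic structure on the coefficients.

\begin{theorem}\label{thm:A}
For every stationary system the series $\sum_{j\geq0}d_jt^j$ is a rational function, and exactly one of the following holds, where $a>0$.
\begin{enumerate}
\item[(i)] The sequence $d_j$ is eventually periodic, and the system is equivalent to the identity.
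\item[(ii)] $d_j=aj+O(1)$, and the system is equivalent to
\begin{equation}\label{eqn:cascade}
 x_{n+1}=x_n,\qquad y_{n+1}=\frac{A_{1,n}(x_n)y_n+A_{2,n}(x_n)}{A_{3,n}(x_n)y_n+A_{4,n}(x_n)},
\end{equation}
with polynomials $A_{i,n}$ of bounded degree.
\item[(iii)] $d_j=aj^2+O(1)$, and for some $M\geq1$ the system satisfied by $(x_{nM},y_{nM})$ is equivalent to the discrete Painlev\'e equation associated with a translation.
\item[(iv)] $d_j=a\la^j+O(1)$, where $\la>1$ is a Pisot or Salem number.
\end{enumerate}
\end{theorem}

Here a real algebraic integer $\la>1$ whose other conjugates lie in the closed unit disc is a Salem number if some conjugate has modulus one, and a Pisot number otherwise.

For an equation over $(k,\sigma)$, one change of variables suffices and no iterate has to be taken. Let $\la_L=1.17628\ldots$ be Lehmer's number. The following is proved in \S\ref{subsection:proofB}.

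\begin{theorem}\label{thm:B}
Equation \eqref{eqn:field} is projective in case {\rm(i)} and of Gambier type in case {\rm(ii)}. In case {\rm(iii)} a change of variables turns it into a discrete Painlev\'e equation. In case {\rm(iv)}, $\la\geq\la_L$.

Moreover, fix any $j\geq1$ with $\cosh(j\log\la_L)>1+(d_1-1)j^2$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] the equation is linearizable or, in suitable variables, a discrete Painlev\'e equation;
\item[(b)] its entropy is zero;
\item[(c)] $d_j\leq1+(d_1-1)j^2$ for this one value of $j$.
\end{enumerate}
\end{theorem}

Birationality can also be dropped. Let $F\supset k$ be any field of transcendence degree two, with an automorphism $\Phi$ extending $\sigma$, which is generated by the elements $x_n=\Phi^n(x)$, $n\in\bbZ$. Thus $x$ is a generic solution of an implicit second-order equation $P(\underline{x},x,\overline{x})=0$ of arbitrary degree. Let $D_j$ be the degree, in the Segre embedding, of the surface in $(\bbP^1)^{j+1}$ with generic point $(x_0,\dots,x_j)$.

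\begin{corollary}\label{cor:implicit}
If $\log D_j=o(j)$, then one of the following holds.
\begin{enumerate}
\item[(a)] $F$ has two generators that satisfy a discrete Painlev\'e equation.
\item[(b)] The equation is projective.
\item[(c)] $F$ has a $\Phi$-invariant subfield of transcendence degree one over $k$, so the equation splits into two first-order equations.
\item[(d)] $F$ is the function field of an abelian surface $A$, and the equation is $\overline{z}=\psi(z)+z_0$, where $\psi:A\to A^\sigma$ is an isomorphism of algebraic groups.
\end{enumerate}
\end{corollary}

The last result is a converse to constructions such as that of \cite{JNS}. Periodic reductions are defined in \S\ref{subsection:proofC}, where it is proved. They may have any lattice dimension, any period with positive entries and any M\"obius twists.

\begin{theorem}\label{thm:C}
A stationary system that is a periodic reduction of an ABS system falls under case {\rm(i)}, {\rm(ii)} or {\rm(iii)} of Theorem \ref{thm:A}. If it is an equation over $(k,\sigma)$, then it is linearizable or, in suitable variables, a discrete Painlev\'e equation.
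\end{theorem}

\subsection{Background}

Singularity confinement \cite{GRP} was proposed as a discrete counterpart of the Painlev\'e test. Hietarinta and Viallet \cite{HV} found a chaotic mapping that passes it, and this led to the entropy test \cite{BV}. Bellon and Viallet also conjectured that degree sequences of birational maps have rational generating functions. This fails in dimension three \cite{HP}, and Theorem \ref{thm:A} proves it for all stationary systems in dimension two. Takenawa \cite{Takenawa} showed that the degrees of Sakai's equations grow at most quadratically. Linear growth was proposed as a test for linearizability in \cite{RGLO}.

For autonomous maps, the four growth types and their geometry are due to Gizatullin \cite{Gizatullin} and to Diller and Favre \cite{DF}. The treatment of Salem numbers and the bound $\la\geq\la_L$ are due to Blanc and Cantat \cite{BC}, building on McMullen \cite{McMullen}. The proof in \cite{DF} first blows up the plane until the map is algebraically stable. One could try to adapt it to the semilinear map $\Phi$, although we know of no published account. For a general stationary system there is no single map to stabilize.

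Mase \cite{Mase} proved that a non-autonomous mapping with a space of initial values, zero entropy and unbounded degrees is a discrete Painlev\'e equation. His hypothesis provides a Picard lattice of finite rank on which each step acts by the same matrix. It excludes the mappings of linear growth, and it does not address whether quadratic growth can occur without a space of initial values.

We use the Picard--Manin space \cite{Manin,BFJ,Cantat}, and a rationality criterion of Cantor \cite{Cantor} that extends one of Salem \cite{Salem}. At zero entropy, Helson's theorem \cite{Helson} could replace that criterion. The contraction to a generalized Halphen surface in \S\ref{subsection:minimal} parallels \cite{Gizatullin,Mase}. The new ingredients are the use of the rationality criterion, the weak limits in \S\ref{subsection:limits}, and the recovery of a translation in \S\ref{subsection:halphen}.

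\subsection{Plan of the paper}

In \S\ref{section:class} we determine the degree sequences and construct an invariant divisor class. In \S\ref{section:surface} this class is turned into a pencil of rational curves or a generalized Halphen surface. The main results are proved in \S\ref{section:proofs}. In \S\ref{section:conclusion} we show that stationarity cannot be weakened to a growth estimate. Appendix \ref{appendix} proves a degree bound for ABS systems.

\section{Construction of the invariant class}\label{section:class}

In this section we fix a stationary system and study the classes of lines in its successive coordinate planes. Standard facts on surfaces can be found in \cite{BHPV}.

\subsection{The Picard--Manin lattice}

A \emph{model} is a smooth projective surface over $k$ whose function field is identified with $F$. Any two models are dominated by a third. If $Y'$ dominates $Y$, pull-back embeds $\Pic(Y)$ isometrically in $\Pic(Y')$. Let $\Lambda$ be the union of all these lattices. A class $\eta\in\Lambda\otimes\bbR$ \emph{lives on} $Y$ if it lies in $\Pic(Y)\otimes\bbR$. Neither its nefness nor the number $K\cdot\eta:=K_Y\cdot\eta$ depends on the choice of such a $Y$.

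The pair $(x_n,y_n)$ defines a model $P_n\cong\bbP^2$. Let $h_n\in\Lambda$ be the class of a line in $P_n$. With $d_0=1$ and $d_{-j}=d_j$, we have
\begin{equation}\label{eqn:gram}
 h_m\cdot h_n=d_{m-n}.
\end{equation}
The lattice $\Lambda$ has an orthogonal basis consisting of $h_0$ and the total exceptional classes $e_i$ of all proper and infinitely near points of $P_0$, with $e_i^2=-1$. Let $\calH$ be the real Hilbert space in which this basis is orthonormal. The intersection form extends continuously to $\calH$, and, writing $v^2=v\cdot v$,
\begin{equation}\label{eqn:norm}
 \|v\|^2=2(v\cdot h_0)^2-v^2.
\end{equation}
Let $V\subset\calH$ be the closed span of the $h_n$. By \eqref{eqn:norm}, an element of $V$ orthogonal to all the $h_n$ is zero. Orthogonality always refers to the intersection form.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(a)] If $\theta\in\calH$ is nonzero and $\theta^2\geq0$, then $v^2\leq0$ for all $v\in\theta^\perp$, with equality only if $v\in\bbR\theta$. If $\theta^2>0$, then $-v^2$ is comparable to $\|v\|^2$ on $\theta^\perp$.
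\item[(b)] Let $Y$ be a model and $q_n\in\Pic(Y)$ the orthogonal projection of $h_n$. Then $q_n$ is nef, $K_Y\cdot h_n\leq-3$, and $0\leq-(h_n-q_n)^2\leq(K_Y\cdot h_n)^2$.
\item[(c)] Let $v_n\in V$ be a sequence such that $v_n^2$ is bounded and $v_n\cdot h_m$ converges for each $m$. Then $v_n$ converges weakly in $\calH$ to some $v\in V$. If all the $v_n$ lie in $\Lambda$, then $v\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After scaling, $\theta=h_0+\theta'$ and $v=sh_0+v'$, with $\theta',v'\in h_0^\perp$ and $\|\theta'\|\leq1$. Then $s=-v'\cdot\theta'$ and $v^2=s^2-\|v'\|^2$. Apply the Cauchy--Schwarz inequality.

(b) Let $Y'$ dominate $Y$ and $P_n$, and let $e'_i$ be the total exceptional classes of $Y'\to Y$. Then $h_n=q_n-\sum m_ie'_i$ with $m_i=h_n\cdot e_i'\geq0$, and $K_{Y'}=K_Y+\sum e'_i$. Hence $-3=K_Y\cdot h_n+\sum m_i$, which gives the inequalities. Also $q_n\cdot C=h_n\cdot C\geq0$ for every effective $C\in\Pic(Y)$.

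(c) The sequence is bounded by \eqref{eqn:norm}. Its weak limit points lie in $V$ and have the same products with all the $h_m$, so they coincide. If $v_n\in\Lambda$, the coordinates of $v$ are limits of integers. They are square-summable, so almost all of them vanish.
\end{proof}

By \eqref{eqn:gram}, a linear relation among the $h_n$ persists when all the indices are shifted. So $S(h_n)=h_{n+1}$ defines a linear map preserving the intersection form. Since $\|S^{\pm1}v\|^2=2(v\cdot h_{\mp1})^2-v^2$, it extends to a bounded invertible operator on $V$. We stress that $S$ is defined only on $V$ and need not come from a map of surfaces.

\subsection{The degree sequence}

\begin{lemma}\label{lem:positive}
There is a real number $\la\geq1$ such that
\begin{equation}\label{eqn:lower}
 d_j\geq\cosh(j\log\la)\qquad(j\in\bbZ),
\end{equation}
and such that the matrix $(\ga_{m-n})_{m,n\in\bbZ}$ is positive semidefinite, where
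\[
 \ga_j=d_{j+1}-(\la+\la^{-1})d_j+d_{j-1}.
\]
\end{lemma}

\begin{proof}
We use the classical fixed-point argument for an operator preserving a Lorentz cone. The set $B=\{v\in V: v\cdot h_0=1,\ v^2\geq0\}$ is a translate of the closed unit ball of $V\cap h_0^\perp$. It is therefore convex and weakly compact. Since $\|h_n-d_nh_0\|^2=d_n^2-1$, every $v\in B$ satisfies
\begin{equation}\label{eqn:cone}
 0<d_n-\sqrt{d_n^2-1}\leq v\cdot h_n\leq d_n+\sqrt{d_n^2-1}.
\end{equation}
Thus $v\mapsto Sv/(v\cdot h_{-1})$ is a weakly continuous self-map of $B$. By the Schauder--Tychonoff theorem there are $\theta\in B$ and $\mu>0$ with $S\theta=\mu\theta$. Then $\theta\cdot h_n=\mu^{-n}$, and \eqref{eqn:cone} gives \eqref{eqn:lower} with $\la=\max(\mu,\mu^{-1})$.

The vectors $v_n=\mu^{1/2}h_{n+1}-\mu^{-1/2}h_n$ lie in $\theta^\perp$ and satisfy $-v_m\cdot v_n=\ga_{m-n}$. Lemma \ref{lem:basic}(a) gives the second assertion.
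\end{proof}

Cantor's theorem \cite{Cantor} states the following. \emph{If a power series with integer coefficients is the Taylor series of a quotient of two bounded holomorphic functions on the unit disc, then it is a rational function.}

\begin{lemma}\label{lem:rational}
The series $G(t)=\sum_{j\geq0}d_jt^j$ is rational. If $\la>1$, then $\la$ is a Pisot or Salem number and $d_j=a\la^j+O(1)$ with $a>0$. If $\la=1$, then
\begin{equation}\label{eqn:upper}
 d_j\leq1+(d_1-1)j^2,
\end{equation}
and there are integers $N\geq1$, $m_0$ and $m_1$ such that
\begin{equation}\label{eqn:quasi}
 d_{j+N}-d_j=m_1j+m_0\quad\text{for all large }j.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:positive} and Herglotz's theorem, $|\ga_j|\leq\ga_0$ and the function $\Gamma(t)=\ga_0+2\sum_{j\geq1}\ga_jt^j$ has nonnegative real part in the unit disc. Comparison of coefficients gives
\begin{equation}\label{eqn:G}
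 2G(t)-1=\frac{t\,\Gamma(t)+1-t^2}{(1-\la t)(1-\la^{-1}t)}.
\end{equation}
The numerator and the denominator both become bounded on division by $1+\Gamma$. So $G$ is rational. By Fatou's lemma on integer power series, its reduced denominator lies in $1+t\bbZ[t]$. The reciprocals of the poles of $G$ are therefore the roots of a monic polynomial $Q\in\bbZ[t]$.

Suppose that $\la>1$. By \eqref{eqn:G} and \eqref{eqn:lower}, $G$ has exactly one pole in the open unit disc, namely $\la^{-1}$. Hence $\la$ is a Pisot or Salem number. The numbers $s_j=d_{j+1}-\la d_j$ satisfy $s_j=\la^{-1}s_{j-1}+\ga_j$, so they are bounded for $j\geq0$. This gives $d_j=a\la^j+O(1)$, and $a\geq1/2$ by \eqref{eqn:lower}.

Suppose that $\la=1$. Then $2(d_j-1)=\sum_{0\leq m,n<j}\ga_{m-n}\leq j^2\ga_0$, which is \eqref{eqn:upper}. The $\ga_j$ are bounded integers and eventually satisfy a linear recurrence. They are therefore eventually periodic, with some period $N$. The second difference of $d_{j+N}-d_j$ is $\ga_{j+N}-\ga_j$, and \eqref{eqn:quasi} follows.
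\end{proof}

As the $d_j$ are positive, there are four cases. We label them as in Theorem \ref{thm:A}:
\begin{enumerate}
\item[(i)] $\la=1$ and $m_1=m_0=0$, so that $d_j$ is eventually periodic;
\item[(ii)] $\la=1$ and $m_1=0<m_0$, so that $d_j=aj+O(1)$ with $a=m_0/N$;
\item[(iii)] $\la=1$ and $m_1>0$, so that $d_j=aj^2+a'j+O(1)$ with $a=m_1/(2N)$;
\item[(iv)] $\la>1$.
\end{enumerate}

\subsection{Weak limits}\label{subsection:limits}

Put $u_n=h_{n+N}-h_n$ in case (ii), and $u_n=h_{n+N}-2h_n+h_{n-N}$ in case (iii).

\begin{lemma}\label{lem:xi}
In cases {\rm(ii)} and {\rm(iii)}, $u_n$ converges weakly as $n\to+\infty$ to a nef class $\xi\in\Lambda$. It satisfies $\xi^2=0$ and $K\cdot\xi\leq0$, and $\xi\cdot h_n$ is a positive constant. In case {\rm(iii)}, $u_n$ has the same limit as $n\to-\infty$.

In case {\rm(i)}, $h_n+h_{n+1}+\dots+h_{n+N-1}$ converges weakly as $n\to+\infty$ to a nef class $\eta\in\Lambda$ with $\eta^2>0$.
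\end{lemma}

\begin{proof}
The number $u_n^2$ is constant. By \eqref{eqn:quasi}, $u_n\cdot h_m=\ell$ when $n-m$ is large, where $\ell=m_0$ in case (ii) and $\ell=m_1N$ in case (iii). In case (iii) this also holds when $m-n$ is large. Lemma \ref{lem:basic}(c) gives the limit $\xi\in\Lambda\cap V$, which is determined by $\xi\cdot h_m=\ell$ for all $m$.

Since $d_{n-m}/d_n\to1$, the same lemma shows that $\ell h_n/d_n$ converges weakly to $\xi$. Hence $\xi$ is nef, $K\cdot\xi\leq0$ by Lemma \ref{lem:basic}(b), and $\xi^2=\lim\ell^2/d_n=0$.

In case (i), the product of $h_n+\dots+h_{n+N-1}$ with $h_m$ is eventually equal to the sum $s>0$ of the degrees over a period. So the limit $\eta\in\Lambda$ exists and is nef. It satisfies $\eta\cdot h_m=s$ for all $m$, and hence $\eta^2=Ns$.
\end{proof}

The next lemma is needed only for the bound $\la\geq\la_L$.

\begin{lemma}\label{lem:salem}
If $\la$ is a Salem number, then $\la^{-n}h_{\pm n}$ converge weakly as $n\to+\infty$ to nef classes $\theta_\pm\in\Lambda\otimes\bbR$ with $\theta_+\cdot\theta_->0$.
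\end{lemma}

\begin{proof}
The limits exist in $V$ by Lemma \ref{lem:basic}(c), and $\theta_\pm\cdot h_m=a\la^{\mp m}$. It follows that $\theta_\pm^2=0$, $\theta_+\cdot\theta_-=a$ and $S\theta_\pm=\la^{\pm1}\theta_\pm$. Therefore
\begin{equation}\label{eqn:decomp}
 h_n=\la^n\theta_++\la^{-n}\theta_-+S^nh',
\end{equation}
with $h'$ in $V'=V\cap\theta_+^\perp\cap\theta_-^\perp$. By Lemma \ref{lem:basic}(a), $V'$ is a Hilbert space for the negative of the intersection form, and $S$ acts on it orthogonally. It suffices to prove that $\theta_\pm\cdot e_i=0$ for almost all $i$, since nefness passes to the limit.

Let $Q$ be as in the proof of Lemma \ref{lem:rational}. By Kronecker's theorem, its roots are the conjugates of $\la$ together with some roots of unity. They are simple, because $d_j-a\la^j$ is bounded. The conjugates of a Salem number are $\la$, $\la^{-1}$ and numbers of modulus one. Thus $Q(0)=\pm1$, and the set of roots is closed under inversion. Consequently $Q(S)h_n\cdot h_m=0$ when $|n-m|$ is large, and $Q(S)h_n$ tends weakly to zero as $n\to\pm\infty$.

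Fix $i$. The integers $Q(S)h_n\cdot e_i$ vanish for large $|n|$, so
\[
 h_n\cdot e_i=\sum_{Q(\rho)=0}c^\pm_\rho\rho^n\qquad\text{when $\pm n$ is large}.
\]
Since $Q(0)=\pm1$, both sums are integers for every $n\in\bbZ$. By Cramer's rule, $\operatorname{disc}(Q)\,c^\pm_\rho$ is an algebraic integer, and Galois automorphisms permute the $c^\pm_\rho$ as they permute the roots $\rho$.

From \eqref{eqn:decomp} we read off $c^+_\la=\theta_+\cdot e_i$ and $c^-_{1/\la}=\theta_-\cdot e_i$. Let $|\rho|=1$. By the mean ergodic theorem, the forward and backward averages of $\rho^{-n}S^nh'$ converge to the same vector $\theta_\rho\in V'\otimes\bbC$. Hence $c^+_\rho=\theta_\rho\cdot e_i=c^-_\rho$. Some such $\rho$ is conjugate to $\la$, so $c^+_\rho=c^-_\rho$ for every conjugate $\rho$ of $\la$.

It follows that each $c^+_\rho$, with $\rho$ conjugate to $\la$, is square-summable as a function of $i$. For almost all $i$, all conjugates of the algebraic integer $\operatorname{disc}(Q)\,c^+_\la$ therefore have modulus less than one, and so they vanish. For these $i$ we have $\theta_\pm\cdot e_i=0$.
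\end{proof}

\section{Construction of the space of initial values}\label{section:surface}

In this section we attach a surface to each of the classes just constructed, and describe the system on that surface.

\subsection{Minimal models}\label{subsection:minimal}

\begin{lemma}\label{lem:minimal}
Let $\eta\in\Lambda\otimes\bbR$ be nonzero and nef, with $\eta^2>0$ or $K\cdot\eta=0$. Among the models on which $\eta$ lives, exactly one has no $(-1)$-curve orthogonal to $\eta$. We denote it by $X(\eta)$.
\end{lemma}

\begin{proof}
If $\eta$ lives on $Y$, it still lives on the surface obtained by contracting a $(-1)$-curve orthogonal to it. This proves existence.

Suppose that two distinct such curves $E,E'$ meet. Then $(E+E')^2\geq0$, so $E+E'$ is a multiple of $\eta$ by Lemma \ref{lem:basic}(a). This gives $\eta^2=0$ and $K\cdot\eta\neq0$, contrary to the hypothesis. The two curves are thus disjoint, and they can be contracted in either order with the same result. By induction on the Picard number, all maximal sequences of these contractions starting from $Y$ end at the same model. Any two models with the stated property are obtained in this way from a model dominating both.
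\end{proof}

\begin{lemma}\label{lem:isotropic}
Let $\xi\in\Lambda$ be nonzero and nef, with $\xi^2=0$.
\begin{enumerate}
\item[(a)] If $K\cdot\xi<0$, then $\xi$ is a positive multiple of the fibre class $\varphi$ of a morphism from a model to $\bbP^1$ with general fibre $\bbP^1$.
\item[(b)] If $K\cdot\xi=0$, then $X=X(\xi)$ is a generalized Halphen surface, and $\xi$ is a positive multiple of $-K_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\xi$ live on $Y$. The class $K_Y-\xi$ is not effective, since its product with $\xi$ is negative. Riemann--Roch gives $h^0(\xi)\geq1-K\cdot\xi/2>1$. The moving part of $|\xi|$ is nef and orthogonal to $\xi$, hence proportional to $\xi$ by Lemma \ref{lem:basic}(a). Having square zero, it is free of base points and composed with a pencil. A general fibre $C$ of this pencil has $C^2=0$ and $K_Y\cdot C<0$, so it is rational. The base is $\bbP^1$ because $Y$ is rational.

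(b) Lemma \ref{lem:basic}(a) gives $K_X^2\leq0$, so the Picard number of $X$ is at least ten. By the cone theorem, the closed cone of curves is then generated by $(-1)$-curves and by classes on which $K_X$ is nonnegative. Every $(-1)$-curve $E$ has $\xi\cdot E\geq1$, since $\xi$ is integral. So $K_X+\xi$ is nef, and $K_X^2=(K_X+\xi)^2\geq0$. Thus $K_X^2=0$, and $K_X$ is proportional to $\xi$ by Lemma \ref{lem:basic}(a). The factor is negative because $K_X\cdot h_0<0$.
\end{proof}

For the rest of this section we are in case (ii) or (iii), and $\xi$ is the class of Lemma \ref{lem:xi}.

\subsection{Riccati equations}

\begin{lemma}\label{lem:riccati}
If $K\cdot\xi<0$, then the system is equivalent to one of the form \eqref{eqn:cascade}, and we are in case {\rm(ii)}.
\end{lemma}

\begin{proof}
Let $x\in F$ be a coordinate on the base of the fibration in Lemma \ref{lem:isotropic}(a). Its degree as a rational function on $P_n$ is $p=\varphi\cdot h_n$, which is independent of $n$. We look for a second coordinate whose degree is bounded in terms of $p$.

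Let $Y\to P_n$ blow up the base points of the pencil defined by $x$. Their multiplicities sum to $3p-2$, because $K\cdot\varphi=-2$. Hence fewer than $3p$ contractions in the fibres take $Y$ to a Hirzebruch surface $\bbF_s$. Let $\Sigma$ be its section of square $-s$, and let $e'_i$ be the total exceptional classes of $Y\to\bbF_s$. Write
\[
 h_n=p\Sigma+b\varphi-\sum\mu_ie'_i.
\]
Both $e'_i$ and $\varphi-e'_i$ are effective, so $0\leq\mu_i\leq p$. Also $b-ps=h_n\cdot\Sigma\geq0$. Therefore
\[
 1=h_n^2=p(2b-ps)-\sum\mu_i^2\geq pb-3p^3,
\]
and $b\leq3p^2+1$.

On $\bbF_s$ there is a function $y'_n$ of degree one on the general fibre whose polar divisor has class $\Sigma+s\varphi$. Then $F=k(x,y'_n)$, and the degree of $y'_n$ on $P_n$ is at most $(\Sigma+s\varphi)\cdot h_n=b$. So the pairs $(x,y'_n)$ satisfy an equivalent system.

Two generators of $F$ over $k(x)$ differ by a M\"obius transformation over $k(x)$. This gives \eqref{eqn:cascade}, and the coprime polynomials $A_{i,n}$ have bounded degree because the maps of the new system do. A product of $j$ such matrices has entries of degree $O(j)$. Thus $d_j=O(j)$, which excludes case (iii).
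\end{proof}

\subsection{Discrete Painlev\'e equations}\label{subsection:halphen}

Let $X$ be a generalized Halphen surface and $\de=-K_X$. For $\beta\in\Pic(X)$ orthogonal to $\de$, the \emph{translation} $T_\beta$ is
\begin{equation}\label{eqn:kac}
 T_\beta(v)=v+(v\cdot\de)\beta-\Bigl(v\cdot\beta+\tfrac12\beta^2(v\cdot\de)\Bigr)\de.
\end{equation}
It is an isometry of $\Pic(X)$, since $\beta^2$ is even. It fixes $\de$, and $T_\beta^n=T_{n\beta}$.

\begin{lemma}\label{lem:cremona}
Suppose that $\beta\cdot C=0$ for every irreducible curve $C$ with $\de\cdot C=0$. Then $T_\beta$ is a Cremona isometry, and morphisms $\pi_n$ as in Definition \ref{def:dP} exist for $w=T_\beta$.
\end{lemma}

\begin{proof}
Let $C$ be an irreducible curve. If $\de\cdot C=0$, then $T_\beta C=C$. Otherwise $\de\cdot C>0$. Then $K_X-T_\beta C$ is not effective, and $\chi(T_\beta C)=\chi(C)=p_a(C)+\de\cdot C>0$. So $T_\beta C$ is effective. The same holds for $T_{-\beta}$, and hence $T_\beta$ is a Cremona isometry.

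There is a birational morphism $\pi_0:X\to\bbP^2$ \cite{Sakai}. Let $h$ be the pull-back of a line. The classes of irreducible curves of negative square are exactly the indecomposable effective classes of negative square. So $T_\beta^n$ permutes these curves, preserving their intersection numbers and their products with $K_X$. The images of the nine curves contracted by $\pi_0$ can therefore be contracted in the same order. The result is a smooth rational surface of Picard number one, that is $\bbP^2$, and its lines have class $T_\beta^nh$.
\end{proof}

\begin{lemma}\label{lem:painleve}
If $K\cdot\xi=0$, then we are in case {\rm(iii)}, and $a'=0$. For some $M\geq1$, the system satisfied by $(x_{nM},y_{nM})$ is equivalent to the discrete Painlev\'e equation associated with a translation on $X=X(\xi)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:isotropic}(b), $\kappa=\de\cdot h_n$ is a positive integer independent of $n$. Let $q_n$ be the projection of $h_n$ to $\Pic(X)$. The form is negative definite on $\Pic(X)^\perp$, so Lemma \ref{lem:basic}(b) gives
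\begin{equation}\label{eqn:q}
 \de\cdot q_n=\kappa,\qquad|q_m\cdot q_n-d_{m-n}|\leq\kappa^2.
\end{equation}

\emph{Step 1.} The projections of the $u_n$ converge to $\xi$ in the lattice $\Pic(X)$, so they are eventually equal to $\xi$. In case (ii) this would give $q_{n+jN}=q_n+j\xi$ for a fixed large $n$ and all $j\geq0$. The square of this class is unbounded, contrary to \eqref{eqn:q}. So we are in case (iii), and
\begin{equation}\label{eqn:second}
 q_{n+N}-2q_n+q_{n-N}=\xi\qquad\text{for large }|n|.
\end{equation}

\emph{Step 2.} Let $L=\de^\perp/\bbZ\de$, where the complement is taken in $\Pic(X)$. This is a lattice with Euclidean norm $|v|^2=-v^2$. Let $\alpha_n\in L$ be the class of $q_n-q_0$. By \eqref{eqn:q},
\begin{equation}\label{eqn:alpha}
 |\alpha_m-\alpha_n|^2=2d_{m-n}+O(1),
\end{equation}
uniformly in $m$ and $n$. In particular $\alpha_{n+1}-\alpha_n$ is bounded. By \eqref{eqn:second}, $\alpha_{(j+1)N}-\alpha_{jN}$ equals a constant $\beta_\pm\in L$ when $\pm j$ is large.

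Apply \eqref{eqn:alpha} to the pairs $(m,n)=(\pm jN,0)$ and $(jN,-jN)$, and compare the coefficients of $j^2$. We find
\[
 |\beta_+|^2=|\beta_-|^2=2aN^2,\qquad|\beta_++\beta_-|^2=8aN^2.
\]
Hence $\beta_+=\beta_-\neq0$. Write $\beta$ for this element and for a lift of it to $\de^\perp$. Then
\begin{equation}\label{eqn:drift}
 \alpha_n=\frac{n}{N}\beta+O(1)\qquad(n\in\bbZ).
\end{equation}
If $n$ is a large multiple of $N$, then $\alpha_{n+jN}-\alpha_n=j\beta$ for all $j\geq0$. So \eqref{eqn:alpha} gives $2d_{jN}=j^2|\beta|^2+O(1)$, and $a'=0$.

\emph{Step 3.} Let $C$ be an irreducible curve with $\de\cdot C=0$. Since $q_n$ is nef, \eqref{eqn:drift} gives
\[
 0\leq q_n\cdot C=\frac nN\,\beta\cdot C+O(1)\qquad(n\in\bbZ).
\]
Thus $\beta\cdot C=0$. By Lemma \ref{lem:cremona}, $T_\beta$ defines a discrete Painlev\'e equation, with line classes $H_n=T_\beta^nh$. These satisfy $H_n^2=1$ and $\de\cdot H_n=3$.

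\emph{Step 4.} Put $M=\kappa N$ and $z_n=H_n/3-q_{nM}/\kappa$, so that $z_n\cdot\de=0$. By \eqref{eqn:kac} and \eqref{eqn:drift}, the image of $z_n$ in $L\otimes\bbR$ is bounded. Hence
\[
 z_n^2=\frac19+\frac{q_{nM}^2}{\kappa^2}-\frac{2}{3\kappa}\,H_n\cdot h_{nM}
\]
is bounded, and so is $H_n\cdot h_{nM}$. This number is the degree of the birational map from $P_{nM}$ to the target of $\pi_n$. These maps give the required equivalence.
\end{proof}

\section{Proofs of the main results}\label{section:proofs}

\subsection{Proof of Theorem \ref{thm:A}}\label{subsection:proofA}

Lemma \ref{lem:rational} gives the rationality of the series, the four cases and assertion (iv). In case (i), the maps $(x_n,y_n)\mapsto(x_0,y_0)$ have bounded degree and transform the system into the identity. In cases (ii) and (iii) we have $K\cdot\xi\leq0$. By Lemmas \ref{lem:riccati} and \ref{lem:painleve}, the inequality is strict in case (ii) and is an equality in case (iii). The same lemmas give the normal forms. \qed

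\subsection{Proof of Theorem \ref{thm:B}}\label{subsection:proofB}

Regard a model as the set of its local rings in $F$. Since $\Phi(k)=k$, the automorphism $\Phi$ takes models to models. It induces an isometry of $\Lambda$ which respects canonical, effective and nef classes, and $\Phi h_n=h_{n+1}$. By pairing the sequences in \S\ref{subsection:limits} with arbitrary elements of $\Lambda$, we obtain
\[
 \Phi\eta=\eta,\qquad\Phi\xi=\xi,\qquad\Phi\theta_\pm=\la^{\pm1}\theta_\pm.
\]

\emph{Case} (i). By the uniqueness in Lemma \ref{lem:minimal}, $\Phi$ preserves $X=X(\eta)$. It fixes a class of positive square, so it has finite order on $\Pic(X)$. Summing the orbit of a very ample class gives a very ample divisor $D$ whose class is invariant. The space $W=H^0(X,D)\subset F$ then satisfies $\Phi W=gW$ for some $g\in F^\times$. A basis $\Psi$ of $W$ satisfies $\overline\Psi=gA\Psi$ with $A$ invertible over $k$. So the equation is projective.

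\emph{Case} (ii). The pencil $|\varphi|$ is invariant, so $\Phi$ preserves the subfield $k(x)$ of Lemma \ref{lem:riccati}. In the variables $(x,y'_0)$ the equation has the form \eqref{eqn:gambier}.

\emph{Case} (iii). By Lemma \ref{lem:minimal}, $\Phi$ preserves the generalized Halphen surface $X(\xi)$. It acts on its Picard group by a Cremona isometry $w$. This has infinite order, because $q_0\cdot w^nq_0=q_0\cdot q_n$ is unbounded. Let $(x',y')$ be the coordinates of a birational morphism $X(\xi)\to\bbP^2$ with line class $h$. Then $(\Phi^nx',\Phi^ny')$ are the coordinates of a morphism with line class $w^nh$. So $(x',y')$ satisfies the discrete Painlev\'e equation associated with $w$.

\emph{Case} (iv). Every Pisot number exceeds $1.32$ \cite{Siegel}, so we may assume that $\la$ is a Salem number. We conclude as in \cite{BC}. Start from a model on which both classes $\theta_\pm$ live. A curve is orthogonal to a positive combination of them if and only if it is orthogonal to both. So $X=X(\theta_++\theta_-)$ equals $X(\la\theta_++\la^{-1}\theta_-)=\Phi X$, and both classes live on $X$. Thus $\Phi$ acts on $\Pic(X)$ with eigenvalue $\la$, and this is its spectral radius.

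The degree of $\la$ is at least four, so $X$ contains a $(-1)$-curve $E$. It is not orthogonal to both $\theta_\pm$, so the curves $\Phi^nE$ are distinct. We now use three known results. A rational surface with infinitely many $(-1)$-curves dominates $\bbP^2$ \cite{Nagata}. The bases of $\Pic(X)$ given by two sequences of contractions to $\bbP^2$ differ by an element of the Weyl group of $K_X^\perp$ \cite{Nagata,Dolgachev}. An element of a Coxeter group has spectral radius $1$ or at least $\la_L$ in the geometric representation \cite{McMullen}. Since $\Phi$ takes one such basis to another, $\la\geq\la_L$.

It remains to prove the equivalences. We have shown that (b) implies (a). Under (a) there is a nonzero $\Phi$-invariant nef class: the moving part of the linear system spanned by $\Psi$, the fibre class of $x$, or $-K_X$. All the differences $h_{n+1}-h_n$ are orthogonal to it. By Lemma \ref{lem:basic}(a) and the triangle inequality, $-(h_n-h_0)^2=O(n^2)$, which gives (b). Finally, (b) implies (c) by \eqref{eqn:upper}. If (b) fails, then $d_j\geq\cosh(j\log\la_L)$ by \eqref{eqn:lower}, and (c) fails. \qed

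\subsection{Proof of Corollary \ref{cor:implicit}}

Put $F_j=k(x_0,\dots,x_j)$. Consecutive $x_n$ are algebraically independent, since otherwise $F$ would have transcendence degree at most one. Let $c_n$ be the nef class obtained by pulling back a point of $\bbP^1$ by $x_n$. Then $D_j=(c_0+\dots+c_j)^2$ on a suitable model of $F_j$, so
\[
 [F_j:k(x_n,x_{n+1})]=c_n\cdot c_{n+1}\leq D_j\qquad(0\leq n<j).
\]
The degrees $[F_{j+1}:F_j]$ are nonincreasing, and their products grow subexponentially. Hence $F_j=F_{j+1}=\cdots$ for some $j$, and $\Phi F_j\subset F_j$. Moreover, $[F_j:\Phi F_j]^n\leq[F_{j+n}:k(x_n,x_{n+1})]\leq D_{j+n}$. So $\Phi F_j=F_j=F$, and $F$ is the function field of a surface.

The class $c=c_0+\dots+c_j$ is nef and big. For any nef class $h$ there is an integer $r$ such that $rc-h$ is effective. Thus $h\cdot\Phi^nh\leq r^2c\cdot\Phi^nc\leq r^2D_{j+n}$ grows subexponentially. We now go through the Enriques classification.

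If $F$ is rational, Theorem \ref{thm:B} gives (a), (b) or (c). For irrational ruled and bielliptic surfaces, the Albanese fibration gives (c). In Kodaira dimension one, the canonical fibration gives (c). In Kodaira dimension two, the action of $\Phi$ on $H^0(5K)$ gives (b). In the remaining cases $\Phi$ preserves the unique minimal model $X$, and an abelian surface gives (d).

Finally, let $X$ be a K3 or Enriques surface, and let $w$ be the action of $\Phi$ on $\Pic(X)$ modulo torsion. If $w$ has finite order, we obtain (b) as in case (i) above. Otherwise, subexponential growth and Kronecker's theorem show that some power $w^N\neq1$ is unipotent. For ample $h$, the class $w^{nN}h$ is then a nonconstant polynomial in $n$. Its leading coefficient $\xi$ is rational, nef, of square zero and fixed by $w^N$. The class $w\xi$ is proportional to $\xi$, since otherwise $w^N$ would fix the class $\xi+w\xi$ of positive square. On these surfaces a nonzero rational nef class of square zero is proportional to the fibre class of a genus one fibration \cite[Chapter VIII]{BHPV}. This fibration is invariant, which gives (c). \qed

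\subsection{Proof of Theorem \ref{thm:C}}\label{subsection:proofC}

An \emph{ABS system} on $\bbZ^m$ assigns to each elementary square the multi-affine equation of one fixed family in \cite{ABS}. The lattice parameter of an edge in direction $i$ is an arbitrary function of $l_i$. We allow a M\"obius change of variable at each vertex and a rescaling of each equation. We also allow degenerations, that is, systems whose coefficients on each finite set of squares lie in the Zariski closure of those just described.

For example, System (4.1) of \cite{JNS} is an ABS system. Take $H3$ with $\de=0$ and with parameter $-1/(\varepsilon K_{l_4})$ in the fourth direction, replace $u$ by $\varepsilon^{l_4}u$, and let $\varepsilon\to0$.

Let $\calF\supset k$ be a field. A solution $u:\bbZ^m\to\calF$ is \emph{nonsingular} if, on every square, the four partial derivatives of the equation are nonzero at $u$.

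\begin{definition}
System \eqref{eqn:system} is a \emph{periodic reduction} of an ABS system if there is a nonsingular solution $u$, with values in a field $\calF\supset F$, that has the following properties.
\begin{enumerate}
\item[(a)] $u(\bml+\bnu)=M_\bml(u(\bml))$ for all $\bml$, where $\bnu\in\bbZ_{>0}^m$ and $M_\bml\in PGL_2(k)$.
\item[(b)] $x_n$ and $y_n$ are rational functions over $k$, of bounded degree, of boundedly many values $u(\bml)$ with $|\bml|=O(|n|+1)$.
\end{enumerate}
\end{definition}

Polynomial degree growth for integrable lattice equations was observed in \cite{TGR} and studied in \cite{RT}. We claim no novelty for it. The form that we need is proved in Appendix \ref{appendix}.

\begin{lemma}\label{lem:ABS}
Let $z_0,\dots,z_n$ be the values of a nonsingular solution along an increasing lattice path of $n$ steps. For every $\bml$ in the box spanned by the ends of the path, $u(\bml)=P(z)/Q(z)$, where $P$ and $Q$ are polynomials over $k$ of degree at most $2n+1$ in each variable, and $Q(z)\neq0$.
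\end{lemma}

Choose an increasing path from $\bm 0$ to $\bnu$ and extend it periodically. By (a), the values of $u$ on it are M\"obius images of finitely many elements. Each $\bml$ lies in the box spanned by a segment of length $O(|\bml|+1)$. By Lemma \ref{lem:ABS}, we may therefore assume that $\calF$ is finitely generated over $k$.

Let $\bm t$ be a transcendence basis of $\calF$ over $F$, let $s$ be a new indeterminate, and put $k'=k(\bm t,s,y_0-sx_0)$. Then $\calF(s)$ is a function field in one variable over $k'$. Let $\hgt(g)$ be the degree of the polar divisor of an element $g$ of this field. It is invariant under $PGL_2(k)$. A rational function over $k$ of degree $r_i$ in $g_i$ has height at most $\sum r_i\hgt(g_i)$, provided that its denominator does not vanish.

Lemma \ref{lem:ABS} now gives $\hgt(u(\bml))=O(|\bml|^2+1)$. By (b), $\hgt(x_j)$ and $\hgt(y_j)$ are $O(j^2)$. On the other hand, a rational function $g(x_0,y_0)$ keeps its degree on the generic line, so $\hgt(g)=\hgt(x_0)\deg g$. Hence $d_j\leq\deg x_j+\deg y_j=O(j^2)$. This excludes case (iv), and Theorems \ref{thm:A} and \ref{thm:B} apply. \qed

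\section{Concluding remarks}\label{section:conclusion}

For second-order equations, we have shown that the entropy test selects exactly the linearizable equations and those of Sakai among birational equations. For stationary systems, the existence of a space of initial values is a consequence of quadratic growth.

Mase's examples \cite[\S2]{Mase} show that some uniformity in $n$ must be assumed. In fact, Theorem \ref{thm:A}(iii) fails even if stationarity is replaced by the uniform estimate
\begin{equation}\label{eqn:uniform}
 C^{-1}j^2\leq\deg(f_{n+j-1}\circ\cdots\circ f_n)\leq Cj^2\qquad(n\in\bbZ,\ j\geq1).
\end{equation}
To see this, let $Y$ be a general Coble surface over $\bbC$, with line class $h$. Its automorphisms give a subgroup of finite index in the orthogonal group of $K_Y^\perp\cong U\oplus E_8(-1)$ \cite{CD}. This lattice contains a sublattice $L_0$ with form $6r^2-2s^2-2t^2$, which has no nontrivial rational zero. So a subgroup of $\operatorname{Aut}(Y)$ preserves $L_0$ and acts cocompactly on its hyperbolic plane.

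Take equally spaced points $o_n$ on a horocycle in that plane, and elements $g_n$ of the subgroup with $g_no_0$ at bounded distance from $o_n$. The classes $h_n=g_nh$ define a system. It satisfies \eqref{eqn:uniform}, because $\cosh\operatorname{dist}(o_m,o_n)-1$ is proportional to $(m-n)^2$. The rays of the $h_n$ tend to an isotropic ray of $L_0\otimes\bbR$, which is irrational. This ray is unchanged by an equivalence or by passing to a subsequence, whereas for a discrete Painlev\'e equation it is the rational ray of $-K_X$. The exact equality \eqref{eqn:gram} is thus essential.

Our method relies on the Hodge index theorem for surfaces. It gives no classification of equations of order three or more, and so it does not cover the higher-order reductions of ABS systems.

\appendix
\section{Proof of Lemma \ref{lem:ABS}}\label{appendix}

We first treat generic lattice parameters, without degeneration. M\"obius changes of variable do not affect the degrees in question. Give each of the $n$ steps its own direction in an $n$-cube, whose vertices are the subsets $I\subset\{1,\dots,n\}$. The box embeds in this cube, with elementary squares going to faces that carry the same equations. The path goes to the vertices $[j]=\{1,\dots,j\}$.

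By multidimensional consistency \cite{ABS,AV}, independent values $u_\emptyset,u_{\{1\}},\dots,u_{\{n\}}$ extend to a nonsingular solution on the cube. We claim that each $u_I$ has degree at most one in each of these variables; compare the superposition formulae in \cite{AN}.

If $i\notin I$, then $u_I$ does not depend on $u_{\{i\}}$. If $i\in I$, follow an increasing path from $\emptyset$ to $I\setminus\{i\}$. The faces adjacent to it in direction $i$ express $u_I$ as a M\"obius function of $u_{\{i\}}$, with coefficients independent of $u_{\{i\}}$. By the tetrahedron property and induction, $u_I$ is independent of $u_\emptyset$ when $|I|$ is odd. When $|I|$ is even and $i,j\in I$ are distinct, $u_I$ is a M\"obius function of $u_{I\setminus\{i,j\}}$ whose coefficients involve only odd vertices. By induction it has degree at most one in $u_\emptyset$. This proves the claim.

Next, $u_\emptyset=z_0$ and $u_{[i-1]\cup\{i\}}=z_i$. For $1\leq j<i$, one face expresses $u_{[j-1]\cup\{i\}}$ as a M\"obius function of $u_{[j]\cup\{i\}}$, with a matrix that is affine in each of $z_{j-1}$ and $z_j$. Multiplying these matrices shows that $u_{\{i\}}$ has degree at most two in each $z_j$. In particular the $z_j$ are independent, and $u_I$ has degree at most $2n+1$ in each of them.

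Now consider an arbitrary ABS system. The vertex $\bml$ is reached from the given path by a fixed sequence of flips across elementary squares. Solve the corresponding equations in turn, clearing denominators but cancelling nothing. This gives $u(\bml)=P_1/Q_1$, where $P_1$ and $Q_1$ are polynomials in $z$ and in the coefficients of the equations. Nonsingularity implies that $Q_1$ does not vanish at the given solution.

Consider the condition that $P_1Q=Q_1P$ for some nonzero pair $(P,Q)$ of polynomials of degree at most $2n+1$ in each $z_j$. It is determinantal, and hence Zariski closed in the coefficients. It holds for generic parameters, so it holds for the given system. Thus $P_1/Q_1$, written in lowest terms, obeys the degree bound. Its denominator divides $Q_1$, so it does not vanish at the solution. \qed

\end{document}
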